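# The condition number of a typical tensor rank decomposition, up to the dimension threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vannieuwenhoven proved that the condition number of a robustly identifiable tensor rank decomposition is the reciprocal of a singular value of Terracini's matrix. We determine this singular value asymptotically for random factor directions, arbitrary weights, and every rank up to a fraction $1-o(1)$ of the dimension threshold. For unit weights and a fraction $\alpha<1$ of the threshold, the condition number tends to $1/(1-\sqrt\alpha)$. This holds for all cubical formats of growing size, including $2\times\cdots\times2$. The same constant governs finite perturbations in a neighbourhood whose radius does not depend on the side length or the rank.

## 1. Introduction

### 1.1 Setting

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$, $d\ge3$ and $n_1\ge\dots\ge n_d\ge2$. For a rank $r$ put
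$$\Pi=\prod_k n_k,\qquad m=1+\sum_k(n_k-1),\qquad N=rm,\qquad \alpha=N/\Pi .$$
For $p=(a_i^k)_{i\le r,\,k\le d}$ with $a_i^k\in\mathbb F^{n_k}$, let
$$f(p)=\sum_{i=1}^r a_i^1\otimes\dots\otimes a_i^d .$$
Terracini's matrix $T_p$ is the Jacobian of $f$ at $p$, and $\varsigma_N(T_p)$ is its $N$th largest singular value. Let $\operatorname{dist}(p,p')$ be the infimum of $\|p-p''\|$ over all $p''$ obtained from $p'$ by permuting terms and by rescalings that preserve each term. Norms of vectors and tensors are Euclidean. Norms of matrices are spectral unless marked otherwise.

The main theorem of [V] states that, if $f(p)$ is robustly $r$-identifiable, then
$$\lim_{\epsilon\to0}\ \sup_{0<\|f(p')-f(p)\|\le\epsilon}\frac{\operatorname{dist}(p,p')}{\|f(p')-f(p)\|}=\kappa_A,\qquad\text{where }\ \kappa_A:=\frac1{\varsigma_N(T_p)}. \tag{1}$$

Breiding and Vannieuwenhoven [BV1] gave a local version that needs no identifiability and measures the error in the rank-one terms. Their condition number is
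$$\kappa_G=1/\varsigma_N([U_1\ \cdots\ U_r]),$$
where $U_i$ is an orthonormal basis of the $m$-dimensional tangent space to the rank-one tensors at the $i$th term.

Both numbers are infinite when $\alpha>1$. Neither formula says how large they are for a typical decomposition with $\alpha<1$.

### 1.2 Previous results

* **Finiteness.** Nondefectivity and identifiability theorems [AOP, BCO] show that the condition numbers are generically finite for $\alpha\le1-o(1)$ in large balanced formats. They do not estimate their size.
* **Exact values.** These are known for special families, such as weakly 3-orthogonal decompositions [V].
* **Lower bounds.** For real Gaussian factors, $d=3$ and $r\ge2$, one has $\mathbb E\kappa_G^{\,n_3-1}=\infty$ [BV2]. A lower bound for the distribution of $\kappa_G$ is proved in [BBV1]. In a different model, where the tensor rather than its factors is Gaussian, the mean is infinite in most cases [BBV2].
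* **Overcomplete recovery.** Guarantees for random $n\times n\times n$ decompositions reach ranks close to $n^{3/2}$ [AGJ, KP]. For symmetric tensors with Boolean components and $d=3,4$, approximate recovery in subexponential time reaches $n^{d-1}/\operatorname{polylog}n$ [JMX]. A related structured matrix is shown to be well conditioned for $r\le n^2/\operatorname{polylog}n$ in [HSS]. All these ranks are a vanishing fraction of the dimension threshold.
* **Random matrices.** Sharp spectral edges are known for matrices with independent entries or independent columns [BY, BS, CT]. Independent product vectors are studied in [AHH, BCMV]. These results do not cover Terracini's matrix, in which a whole block of $m$ columns is determined by $m-1$ random parameters.

I know of no earlier result giving the limit of either condition number, or even a bound independent of the dimension, when $\alpha$ stays away from zero.

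### 1.3 New results

Let the $u_i^k$ be independent and uniform on the unit spheres of $\mathbb F^{n_k}$. Let $\lambda_1,\dots,\lambda_r>0$ be arbitrary deterministic weights. As in [V], use the norm-balanced representative $p=(\lambda_i^{1/d}u_i^k)$, so that
$$f(p)=\sum_i\lambda_ix_i,\qquad x_i=u_i^1\otimes\dots\otimes u_i^d .$$
Put $w_i=\lambda_i^{2-2/d}$, and define
$$\Theta(w)=\max_{0\le s<\min_i w_i}\ s\Big(1-\frac m\Pi\sum_{i=1}^r\frac{w_i}{w_i-s}\Big),\qquad \gamma=(1-\sqrt\alpha)^2. \tag{2}$$
For $\alpha\le1$ we have $\Theta(1,\dots,1)=\gamma$ and $\gamma\min w_i\le\Theta(w)\le\min w_i$. Formula (2) is the classical expression for the lower edge of a generalized Marchenko–Pastur law [SC].

Throughout, $M_0$ is a sufficiently large absolute constant, and $c_0>0$ is an absolute constant fixed in Section 3. Call an integer $M\ge\max(M_0,\log\Pi)$ **admissible** if

* **(a)** $\Pi/n_1^2\ge(64M)^{d+149}$, or
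* **(b)** $n_1\le\Pi^{c_0}$ and $M=\lceil\log\Pi\rceil$.

**Theorem 1.** *Let $M$ be admissible and $\alpha\le1$. With probability at least $1-e^{-M}$,*
$$|\kappa_G^{-2}-(1-\sqrt\alpha)^2|\le 2/M. \tag{3}$$
*Suppose also that $M\gamma\ge20$, and put $\varepsilon=11/(M\gamma)$. Then, on the same event,*
$$(1-\varepsilon)\Theta(w)\le\kappa_A^{-2}\le(1+\varepsilon)\Theta(w), \tag{4}$$
*and every $p'$ satisfies, with $\rho=\operatorname{dist}(p,p')$,*
$$\|f(p')-f(p)\|\ge\sqrt{(1-\varepsilon)\Theta(w)}\;\rho-(d+1)\lambda_{\max}^{1-2/d}\rho^2. \tag{5}$$
*Moreover, if $M\gamma\ge20$, then for Lebesgue-almost every $\lambda$, almost surely $f(p)$ is $r$-identifiable and (1) holds.*

Thus identifiability is no longer assumed, and the singular value in (1) is replaced by an explicit function of the weights. The relative error is uniform over all weights.

**Corollary 2.** *Let $n_1=\dots=n_d=n$ with $n\ge2$, $d\ge3$ and $n^d\to\infty$. Suppose $\alpha\to\alpha_0\in[0,1)$. Then, in probability,*
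$$\kappa_G\to\frac1{1-\sqrt{\alpha_0}},\qquad \kappa_A\sqrt{\Theta(w)}\to1 .$$
*If $d$ is fixed, then also $\mathbb E\log\kappa_G\to-\log(1-\sqrt{\alpha_0})$.*

For fixed $d$ one can take $M$ of order $n^{(d-2)/(d+149)}$. Theorem 1 then remains asymptotically sharp when $1-\alpha$ is a sufficiently small negative power of $n$. No attempt is made to optimize the exponents.

The main difficulty is to exclude even one small singular value. We show that the expected number of eigenvalues in a short interval below the edge is at most a factor less than one times the corresponding number after deleting one block and slightly enlarging the interval, up to a negligible error. Iterating this inequality excludes all such eigenvalues.

## 2. The least singular value for random subspaces

Let $U$ be a random complex $\Pi\times m$ matrix with $U^*U=I$, and put $P=UU^*$. Let $M\ge\max(M_0,\log\Pi)$ be an integer. We make two assumptions.

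* **(I)** The law of $P$ is invariant under conjugation by a group of unitary matrices whose commutant consists of the scalars.
* **(O)** For every deterministic complex matrix $K$ with $\Pi$ rows and at most $m$ columns,
$$\mathbb P\big(\|PK\|^2>M^{-150}\|K\|^2\big)\le e^{-8M}.$$

Let $U_1,\dots,U_r$ be independent copies of $U$, with $\alpha=rm/\Pi\le1$. For $w_i>0$, let $\Lambda(w)$ be the least eigenvalue of the Gram matrix of $[\sqrt{w_1}U_1\ \cdots\ \sqrt{w_r}U_r]$. Define $\Theta(w)$ and $\gamma$ by (2).

**Theorem 3.** *Assume (I) and (O).*

1. *If $\min w_i=1$ and $\max w_i\le M$, then $|\Lambda(w)-\Theta(w)|\le2/M$ with probability at least $1-3e^{-2M}$.*
2. *If $M\gamma\ge20$, then for any positive weights $|\Lambda(w)/\Theta(w)-1|\le8/(M\gamma)$ with probability at least $1-6e^{-2M}$.*

In Sections 2.1–2.4 we assume $1=w_1\le w_j\le M$ for all $j$, and write $\Theta=\Theta(w)$. We use $M\ge M_0$ and $r,m\le\Pi\le e^M$ without comment.

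### 2.1 Concentration of the resolvent

Set
$$\beta=m/\Pi,\qquad \tau=M^{-150},\qquad \eta=M^{-9},\qquad \delta=M^{-45},\qquad b=2M^{11}.$$
Fix $z=E+\mathrm i\eta$ with $0<E\le2$. For $J\subseteq[r]$ let
$$S_J=\sum_{j\in J}w_jU_jU_j^*,\qquad G_J=(S_J-z)^{-1}.$$
Then $\|G_J\|\le1/\eta$. By (I), $\mathbb EP=\beta I$ and $\mathbb EG_J=g_JI$ for a scalar $g_J$ with $\operatorname{Im}g_J>0$. Applying (O) to a unit vector gives $\beta\le\tau+e^{-8M}\le2\tau$.

For $j\in J$, the matrix $B_j=w_j^{-1}I+U_j^*G_{J\setminus j}U_j$ has positive definite imaginary part, so it is invertible. The Woodbury identity gives
$$G_{J\setminus j}-G_J=G_{J\setminus j}U_jB_j^{-1}U_j^*G_{J\setminus j},\qquad B_j^{-1}=w_jI-w_j^2U_j^*G_JU_j. \tag{6}$$
Hence $\|B_j^{-1}\|\le b$. The first matrix in (6) has rank at most $m$, so $|g_J-g_{J\setminus j}|\le2\beta/\eta\le\delta$.

**Lemma 4.** *For $j\in J$, the event*
$$\mathcal G(J,j)=\big\{\|U_j^*G_{J\setminus j}U_j-g_JI\|\le2\delta\big\}$$
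*has probability at least $1-e^{-6M}$.*

*Proof.* Since $U_j$ is independent of $G_{J\setminus j}$, it suffices to prove
$$\mathbb P(\|V^*G_JV-g_JI\|>\delta)\le e^{-6M}$$
for every $J$ and every deterministic $\Pi\times m$ isometry $V$.

We use the matrix Freedman inequality [T, Corollary 1.3]. It states that if $m\times m$ martingale differences $D_j$ satisfy $\|D_j\|\le R$, and both $\sum\mathbb E_{j-1}D_j^*D_j$ and $\sum\mathbb E_{j-1}D_jD_j^*$ are at most $\sigma^2I$, then
$$\mathbb P\Big(\Big\|\sum D_j\Big\|\ge t\Big)\le2m\exp\Big(-\frac{t^2/2}{\sigma^2+Rt/3}\Big).$$

Let $\mathbb E_j$ denote conditional expectation given $U_1,\dots,U_j$. Put
$$Y_j=U_j^*G_{J\setminus j}V,\qquad Z_j=U_j^*G_{J\setminus j}^*V,\qquad X_j=Z_j^*B_j^{-1}Y_j .$$
By (6), $X_j=V^*(G_{J\setminus j}-G_J)V$. Therefore $\|X_j\|\le2/\eta$ and
$$V^*G_JV-g_JI=-\sum_{j\in J}(\mathbb E_j-\mathbb E_{j-1})X_j .$$

Let $\hat X_j=X_j$ if $\|Y_j\|^2$ and $\|Z_j\|^2$ are both at most $\tau/\eta^2$, and let $\hat X_j=0$ otherwise. By (O) and independence, $\mathbb P(\hat X_j\ne X_j)\le2e^{-8M}$. Markov's inequality gives
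$$\mathbb P\Big(\Big\|\sum_j(\mathbb E_j-\mathbb E_{j-1})(X_j-\hat X_j)\Big\|>\frac\delta2\Big)\le\frac{16re^{-8M}}{\eta\delta}\le16M^{54}e^{-7M}.$$

Now put $D_j=(\mathbb E_j-\mathbb E_{j-1})\hat X_j$. Then $\|D_j\|\le2b\tau/\eta^2=4M^{-121}$. We have $\hat X_j^*\hat X_j\preceq b^2\tau\eta^{-2}Y_j^*Y_j$, and the average of $Y_j^*Y_j$ over $U_j$ is at most $\beta\eta^{-2}I$. Consequently
$$\sum_j\mathbb E_{j-1}D_j^*D_j\preceq\sum_j\mathbb E_{j-1}\hat X_j^*\hat X_j\preceq r\beta\, b^2\tau\eta^{-4}I\preceq4M^{-92}I.$$
The same bound holds for $D_jD_j^*$, using $Z_j$. Freedman's inequality with $t=\delta/2$ gives probability at most $2me^{-M^2/40}$. The two failure probabilities add up to at most $e^{-6M}$. ∎

### 2.2 The scalar equation

This step follows the standard Stieltjes transform method [SB]. Define
$$\psi_J(s)=s-\beta\sum_{j\in J}\frac{sw_j}{w_j-s},\qquad A_J(s)=\beta\sum_{j\in J}\frac{w_j^2}{|w_j-s|^2}.$$
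We omit the subscript when $J=[r]$. On $[0,1)$ the function $\psi_J$ is concave, with $\psi_J'=1-A_J$. Also $\Theta=\max_{[0,1)}\psi$.

Direct calculation gives
$$\psi_J(s)-\psi_J(t)=(s-t)\Big(1-\beta\sum_{j\in J}\frac{w_j^2}{(w_j-s)(w_j-t)}\Big).$$
Taking $t=\bar s$ shows $\operatorname{Im}\psi_J(s)=(1-A_J(s))\operatorname{Im}s$. By Cauchy–Schwarz,
$$\Big|\frac{\psi_J(s)-\psi_J(t)}{s-t}-1\Big|\le\sqrt{A_J(s)A_J(t)}. \tag{7}$$

**Lemma 5.** *The number $\zeta_J=-1/g_J$ satisfies $|\psi_J(\zeta_J)-z|\le\eta/2$ and $A_J(\zeta_J)<1$.*

*Proof.* Put $c_j=w_j^{-1}+g_J$. On $\mathcal G(J,j)$ we have $\|B_j-c_jI\|\le2\delta$. This event is nonempty and $\|B_j^{-1}\|\le b$, so $|c_j|\ge1/(2b)$. Splitting according to this event gives
$$\mathbb E\|B_j^{-1}-c_j^{-1}I\|\le4b^2\delta+3be^{-6M}\le5b^2\delta.$$
By (6),
$$\Pi+z\operatorname{tr}G_J=\operatorname{tr}(S_JG_J)=\sum_{j\in J}\operatorname{tr}(I-w_j^{-1}B_j^{-1}).$$
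Take expectations and divide by $\Pi$:
$$1+zg_J=g_J\,\beta\sum_{j\in J}c_j^{-1}+\xi,\qquad|\xi|\le5b^2\delta\le\tfrac12 .$$
This forces $|g_J|(|z|+2b)\ge1/2$, so $|g_J|\ge1/(6b)$. Dividing by $g_J$ gives $z=\psi_J(\zeta_J)+\xi/g_J$, where
$$|\xi/g_J|\le30b^3\delta=240M^{-12}\le\eta/2.$$
Both $\zeta_J$ and $\psi_J(\zeta_J)$ have positive imaginary part. Hence $A_J(\zeta_J)<1$. ∎

We also need an inertia identity. Write $n_+$ and $n_-$ for the numbers of positive and negative eigenvalues. If $S'$ is Hermitian, $w>0$ and $E\notin\operatorname{spec}S'$, then
$$n_+(S'+wUU^*-E)=n_+(S'-E)+n_-\big(w^{-1}I+U^*(S'-E)^{-1}U\big). \tag{8}$$
This follows by taking the two Schur complements of $\begin{pmatrix}S'-E&U\\U^*&-w^{-1}I\end{pmatrix}$.

### 2.3 The lower bound

If $\Theta\le2/M$ there is nothing to prove. Otherwise take $E=\Theta-1/M>1/M$.

**Step 1: the compressed resolvent is almost a real scalar.** Let $s_*$ maximize $\psi$ on $[0,1)$, and choose $s_0\in(0,s_*)$ with $\psi(s_0)=E$. Since $\psi'\le1$, we have $s_0\le1-1/M$. By concavity, $\psi'(s_0)\ge1/M$.

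On $[0,1)$ we have $\psi(s)\le\psi_J(s)\le s$ and $A_J\le A$, and $A$ is increasing. So for each $J$ there is $s_J\le s_0$ with
$$\psi_J(s_J)=E,\qquad E\le s_J\le1-\frac1M,\qquad A_J(s_J)\le1-\frac1M. \tag{9}$$
Lemma 5 and (7) give $|\zeta_J-s_J|\le2M\cdot\frac32\eta=3M^{-8}$. Hence $|g_J+s_J^{-1}|\le6M^{-6}$. On $\mathcal G(J,j)$, therefore,
$$\|U_j^*G_{J\setminus j}U_j+s_J^{-1}I\|\le7M^{-6}. \tag{10}$$

**Step 2: passing to the real axis.** Let $L=M^3$ and
$$I_\ell=[E-\ell\eta/L,\ E+\ell\eta/L],\qquad0\le\ell\le L.$$
For $\ell<L$ and $\mu\in I_\ell$, define $h(x)=0$ for $x\in I_{\ell+1}$ and $h(x)=1/(x-\mu)$ otherwise. We claim that for all real $x$,
$$\Big|h(x)-\operatorname{Re}\frac1{x-z}\Big|\le3L\operatorname{Im}\frac1{x-z}. \tag{11}$$
For $x\in I_{\ell+1}$ this follows from $|x-E|\le\eta$. Otherwise $|x-\mu|\ge\eta/L$ and $|\mu-z|\le\sqrt2\eta$. Thus $|x-z|\le(1+\sqrt2L)|x-\mu|$, and
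$$\Big|\frac1{x-\mu}-\frac1{x-z}\Big|\le\frac{\sqrt2(1+\sqrt2L)\,\eta}{|x-z|^2}\le3L\operatorname{Im}\frac1{x-z}.$$
This proves (11).

Apply (11) to $S_{J\setminus j}$ by functional calculus. With (10), this gives
$$\|U_j^*h(S_{J\setminus j})U_j+s_J^{-1}I\|\le7(1+3L)M^{-6}\le28M^{-3}.$$
By (9), $s_J^{-1}-w_j^{-1}\ge1/M$. So on $\mathcal G(J,j)$, simultaneously for all $\ell<L$ and $\mu\in I_\ell$,
$$I+w_jU_j^*h(S_{J\setminus j})U_j\preceq-(1-28M^{-2})\,\frac{w_j-s_J}{s_J}\,I. \tag{12}$$

**Step 3: contraction of the eigenvalue count.** Let $\nu_\ell$ be the maximum, over $J\subseteq[r]$, of the expected number of eigenvalues of $S_J$ in $I_\ell$.

Fix $J$ and $\ell<L$, and write $s=s_J$. Let $Q_j$ be the spectral projection of $S_{J\setminus j}$ for the interval $I_{\ell+1}$. Suppose that $\mathcal G(J,j)$ holds for all $j\in J$.

Let $v$ be a unit eigenvector of $S_J$ with eigenvalue $\mu\in I_\ell$. Then $(S_{J\setminus j}-\mu)v=-w_jU_jU_j^*v$. Multiply by $U_j^*h(S_{J\setminus j})$ and use $h(S_{J\setminus j})(S_{J\setminus j}-\mu)=I-Q_j$. This gives
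$$U_j^*Q_jv=\big(I+w_jU_j^*h(S_{J\setminus j})U_j\big)U_j^*v.$$
By (12),
$$E(1-M^{-8})\le\mu=\sum_{j\in J}w_j\|U_j^*v\|^2\le(1-28M^{-2})^{-2}\sum_{j\in J}\frac{w_js^2}{(w_j-s)^2}\|U_j^*Q_jv\|^2. \tag{13}$$

Sum (13) over an orthonormal basis of eigenvectors for the eigenvalues in $I_\ell$. The projection $Q_j$ does not depend on $v$, so
$$\sum_v\|U_j^*Q_jv\|^2\le\operatorname{tr}(U_jU_j^*Q_j).$$
Since $Q_j$ is independent of $U_j$, the right side has expectation $\beta\,\mathbb E\operatorname{tr}Q_j\le\beta\nu_{\ell+1}$. Moreover, by (9),
$$\beta\sum_{j\in J}\frac{w_js^2}{(w_j-s)^2}=\psi_J(s)-s\psi_J'(s)\le E\Big(1-\frac1M\Big).$$
The event that some $\mathcal G(J,j)$ fails contributes at most $\Pi re^{-6M}\le e^{-4M}$ to the expected count. We conclude that
$$\nu_\ell\le\Big(1-\frac1{2M}\Big)\nu_{\ell+1}+e^{-4M}.$$
Since $\nu_L\le e^M$, iteration gives
$$\nu_1\le e^{M-(M^3-1)/(2M)}+2Me^{-4M}\le e^{-3M}.$$

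**Step 4: counting the eigenvalues above the gap.** With probability at least $1-r(e^{-3M}+e^{-6M})\ge1-2e^{-2M}$, the following holds for every $j\le r$: the matrix $S_{[j-1]}$ has no eigenvalue in $I_1$, and $\mathcal G([j],j)$ occurs.

On this event take $\ell=0$ and $\mu=E$ in (12). Then $h(S_{[j-1]})=(S_{[j-1]}-E)^{-1}$, so
$$w_j^{-1}I+U_j^*(S_{[j-1]}-E)^{-1}U_j\prec0.$$
By (8), each block adds exactly $m$ eigenvalues above $E$. Thus $S_{[r]}$ has $rm$ eigenvalues above $E$. Its nonzero eigenvalues are those of the $rm\times rm$ Gram matrix, so $\Lambda(w)>\Theta-1/M$.

### 2.4 The upper bound

Now take $E=\Theta+1/M$. We show that $\Lambda(w)\le E+1/M$ on $\mathcal G([r],1)$.

Suppose not. Put $S=S_{[r]}$ and $S'=S_{[r]\setminus1}$. The Gram matrix for $S'$ is a principal submatrix of that for $S$. So $S$ and $S'$ have exactly $rm$ and $(r-1)m$ nonzero eigenvalues, respectively, and all of these exceed $E+1/M$. Since $E\ge1/M$, both resolvents at $E$ have norm at most $M$.

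Recall that $w_1=1$. By (8), the matrix $B=I+U_1^*(S'-E)^{-1}U_1$ is negative definite. The second identity in (6), applied at the real point $E$, gives $\|B^{-1}\|\le M+1$. Hence $B\preceq-I/(M+1)$.

Any diagonal entry of $U_1^*(S'-E)^{-1}U_1$ therefore has the form $-1/t$ with
$$0<t\le1-\frac1{M+2}.$$
We have $\|(S'-z)^{-1}-(S'-E)^{-1}\|\le M^2\eta$. So the event $\mathcal G([r],1)$ implies $|g+1/t|\le2M^{-7}$. In particular $|g|\ge1$, and $|\zeta-t|\le2M^{-7}$.

Since $A(t)\le(M+2)^2$, Lemma 5 and (7) give
$$\psi(t)\ge E-\eta/2-2(M+3)M^{-7}>\Theta.$$
This contradicts the definition of $\Theta$. Together with Section 2.3 and Lemma 4, it proves part 1 of Theorem 3.

### 2.5 Arbitrary weights

Both $\Lambda$ and $\Theta$ are homogeneous of degree one and nondecreasing in each weight. Normalize $\min w_i=1$, and put $\tilde w_i=\min(w_i,M)$. For $0\le s<1$,
$$0\le\frac{\tilde w_i}{\tilde w_i-s}-\frac{w_i}{w_i-s}\le\frac2M.$$
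Hence $0\le\Theta(w)-\Theta(\tilde w)\le2/M$.

Apply part 1 to $\tilde w$ and to $\mathbf 1=(1,\dots,1)$. With probability at least $1-6e^{-2M}$,
$$|\Lambda(\tilde w)-\Theta(w)|\le4/M,\qquad\Lambda(\mathbf 1)\ge\gamma/2.$$

Let $\Gamma$ be the unweighted Gram matrix, and let $D_w=\operatorname{diag}(w_iI_m)$. Then
$$\Lambda(w)^{-1}=\|\Gamma^{-1/2}D_w^{-1}\Gamma^{-1/2}\|,\qquad D_{\tilde w}^{-1}\preceq D_w^{-1}+M^{-1}I.$$
With $t=1/(M\gamma)\le1/20$, this gives $\Lambda(\tilde w)^{-1}\le\Lambda(w)^{-1}+2t$. Since $\Lambda(\tilde w)\le1$ and $\Theta(w)\ge\gamma$, we obtain
$$1-4t\le\frac{\Lambda(w)}{\Theta(w)}\le\frac{1+4t}{1-2t}\le1+8t.$$
This proves part 2. ∎

## 3. Application to Terracini's matrix

Let $x=u^1\otimes\dots\otimes u^d$ have independent uniform unit factors. Let $P^{(k)}$ be the orthogonal projection onto $u^1\otimes\dots\otimes\mathbb F^{n_k}\otimes\dots\otimes u^d$. Let $P$ be the projection onto the tangent space, which is the sum of these $d$ spaces. Their orthogonal complements to $x$ are mutually orthogonal, so
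$$\sum_kP^{(k)}=P+(d-1)xx^*. \tag{14}$$
In the real case we regard these projections as complex matrices.

**Lemma 6.** *If $M$ is admissible, then $M\le m$, and both $P$ and $P^\circ=P-xx^*$ satisfy (I) and (O).*

*Proof.* In case (a), $M\le n_1\le m$. In case (b), $M\le1+\log_2\Pi\le m$.

Both laws are invariant under $O(n_1)\times\dots\times O(n_d)$. The corresponding tensor products of orthogonal matrices span all $\Pi\times\Pi$ matrices, which gives (I). Since $P^\circ\preceq P$, it remains to check (O) for $P$.

For an integer $q\ge1$ define
$$\mu_q(n)^q=\prod_{j=0}^{q-1}\frac{1+2j}{n+2j}.$$
For $u$ uniform on the unit sphere of $\mathbb F^n$ and $v\in\mathbb C^n$,
$$\big\|\,|\langle v,u\rangle|^2\big\|_{L^q}\le\mu_q(n)\|v\|^2.$$
For real $u$, this is the usual spherical moment formula, applied to the real and imaginary parts of $v$. For complex $u$ and unit $v$, the $q$th moment is $\prod_{j<q}(1+j)/(n+j)$, which is at most $\mu_q(n)^q$.

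Apply this bound one factor at a time, using Minkowski's inequality to sum over coordinate slices. For every tensor $v$ we obtain
$$\big\|\,\|P^{(k)}v\|^2\big\|_{L^q}\le\|v\|^2\prod_{l\ne k}\mu_q(n_l)\le\|v\|^2\prod_{l\ge2}\mu_q(n_l).$$
By (14), $\|PK\|^2\le\sum_k\|P^{(k)}K\|_F^2$. Also $\|K\|_F^2\le m\|K\|^2\le dn_1\|K\|^2$. Markov's inequality therefore bounds the probability in (O) by
$$\Big(M^{150}d^2n_1\prod_{l\ge2}\mu_q(n_l)\Big)^q. \tag{15}$$

In case (a), take $q=8M$ and use $\mu_q(n)\le2q/n$. The expression in parentheses is at most
$$d^2\,16^{d-1}M^{d+149}n_1^2/\Pi\le1/e,$$
which proves (O).

For case (b), fix an absolute constant $q$ with $\sum_{j<q}(1+2j)^{-1}\ge10$, and define $c_0=1/(q+10)$. Bernoulli's inequality gives
$$\frac{n+2j}{1+2j}=1+\frac{n-1}{1+2j}\ge n^{1/(1+2j)}.$$
Thus $\mu_q(n)^q\le n^{-10}$, and (15) is at most
$$(M^{150}d^2)^q\,n_1^{q+10}\,\Pi^{-10}\le(M^{150}d^2)^q\,\Pi^{-9}.$$
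Here $d\le2M$ and $\Pi\ge e^{M-1}$. So the bound is at most $e^{-8M}$ for $M\ge M_0$. ∎

**Proof of (3) and (4).** Inequality (3) is Theorem 3(1) with unit weights.

For (4), scale so that $\min w_i=1$. Write $P_i$ for the tangent projection at $x_i$. By (14),
$$T_pT_p^*=\sum_iw_i\big(P_i+(d-1)x_ix_i^*\big)\succeq\sum_iw_iP_i.$$
Hence $\varsigma_N(T_p)^2\ge\Lambda(w)$.

For any $p$ with nonzero factors, the space
$$\mathcal K=\Big\{(\theta_i^ka_i^k)\ :\ \sum_k\theta_i^k=0\text{ for all }i\Big\}$$
lies in $\ker T_p$, and $\dim\mathcal K^\perp=N$. Therefore
$$\varsigma_N(T_p)=\min\{\|T_p\Delta\|:\Delta\in\mathcal K^\perp,\ \|\Delta\|=1\}. \tag{16}$$

Restrict the minimum to those $\Delta$ with $\Delta_i^k\perp u_i^k$ for all $i,k$. On this subspace, $T_p$ is represented in orthonormal coordinates by $[\sqrt{w_i}\,U_i^\circ]_i$, where $U_i^\circ$ is an isometry onto the range of $P_i^\circ$. Marking the quantities for these $(m-1)$-dimensional blocks with a circle, we have
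$$\Lambda(w)\le\kappa_A^{-2}\le\Lambda^\circ(w).$$

Clearly $\gamma^\circ\ge\gamma$. At the maximizer $s$ defining $\Theta^\circ(w)>0$, we have $\frac{m-1}\Pi\sum_i\frac{w_i}{w_i-s}\le1$. Evaluating (2) at this $s$ gives
$$\Theta^\circ(w)\le\Theta(w)+\frac1{m-1}.$$

Apply Theorem 3(2) to both families. With $t=1/(M\gamma)\le1/20$ and $m\ge M$, we get
$$1-8t\le\frac{\kappa_A^{-2}}{\Theta(w)}\le(1+8t)\big(1+\tfrac43t\big)\le1+11t.$$
The total failure probability is at most $15e^{-2M}\le e^{-M}$. ∎

## 4. Finite perturbations and identifiability

The following deterministic statement is a finite version of (1). It needs no identifiability.

**Proposition 7.** *Let $p$ have nonzero factors, with largest norm $a_{\max}$, and suppose $\varsigma=\varsigma_N(T_p)>0$. For every $p'$, with $\rho=\operatorname{dist}(p,p')$,*
$$\|f(p')-f(p)\|\ge\varsigma\rho-(d+1)a_{\max}^{d-2}\rho^2.$$
*Moreover, $\limsup_{\rho\downarrow0}\ \rho/\|f(p')-f(p)\|=1/\varsigma$.*

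*Proof.* Let $a_{\min}$ be the smallest norm of a factor. In a term containing this factor, perturb a different factor orthogonally to itself. Then (16) gives $\varsigma\le a_{\min}a_{\max}^{d-2}$. The inequality is therefore trivial unless $\rho<a_{\min}/(d+1)$, which we now assume.

Then $p'$ has no zero factor. The scalings in a minimizing sequence for $\rho$ are bounded above. They are also bounded away from zero, because their product in each term is one. So the infimum is attained, and we may assume $p'=p+\Delta$ with $\|\Delta\|=\rho$.

Let $\xi=(\theta_i^ka_i^k)\in\mathcal K$. Stationarity under the rescalings $e^{t\theta_i^k}$ gives
$$\operatorname{Re}\sum_{i,k}\big\langle\Delta_i^k,\ \theta_i^k(a_i^k+\Delta_i^k)\big\rangle=0.$$
Hence $|\operatorname{Re}\langle\Delta,\xi\rangle|\le\rho^2\|\xi\|/a_{\min}$. The projection of $\Delta$ onto $\mathcal K$ thus has norm at most $\rho^2/a_{\min}$. By (16),
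$$\|T_p\Delta\|\ge\varsigma(\rho-\rho^2/a_{\min})\ge\varsigma\rho-a_{\max}^{d-2}\rho^2.$$

Put $y_i=\sum_k\|\Delta_i^k\|/a_{\max}\le1$. Expanding the tensor products gives
$$\|f(p+\Delta)-f(p)-T_p\Delta\|\le a_{\max}^d\sum_i(e^{y_i}-1-y_i)\le a_{\max}^d\sum_iy_i^2\le d\,a_{\max}^{d-2}\rho^2.$$
This proves the inequality, and shows that the limit superior is at most $1/\varsigma$.

Finally, let $v$ attain (16), and take $p'=p+tv$ with $t\downarrow0$. The corresponding minimizer $\Delta$ satisfies $\|\Delta\|\le t$ and $T_p\Delta=tT_pv+O(t^2)$. Its projection onto $\mathcal K^\perp$ is therefore $tv+O(t^2)$. So $\rho=t+O(t^2)$, while $\|f(p')-f(p)\|=\varsigma t+O(t^2)$. ∎

**End of the proof of Theorem 1.** Proposition 7 and (4) give (5).

For the last assertion we use the theorem of Massarenti and Mella [MM, Theorem 1.5]. It concerns an irreducible nondegenerate complex variety of dimension $m-1$ in $\mathbb P^{\Pi-1}$. If its Gauss map is nondegenerate, $(r+1)m\le\Pi$, and it is not $(r+1)$-defective, then it is generically $r$-identifiable. The Segre variety is smooth and not linear, so its Gauss map is nondegenerate.

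We have $M\gamma\ge20$ and, by Section 2.1, $m/\Pi\le2M^{-150}$. Hence $\alpha'=(r+1)m/\Pi$ satisfies $\alpha'<1$ and $(1-\sqrt{\alpha'})^2>2/M$. By (3) for rank $r+1$, some $r+1$ tangent spaces are linearly independent. Terracini's lemma shows that the Segre variety is not $(r+1)$-defective. A general complex tensor of rank $r$ therefore has a unique decomposition.

The addition map from unordered $r$-tuples of rank-one tensors to the affine secant variety is thus birational. It is an isomorphism over a dense Zariski-open set $\mathcal O$.

Over either field, $f(p)\in\mathcal O$ and $\varsigma_N(T_p)>0$ for almost every $(\lambda,u)$. For such $p$, the convergence $f(p')\to f(p)$ forces the unordered rank-one terms to converge. Hence $\operatorname{dist}(p,p')\to0$, and Proposition 7 gives (1). Fubini's theorem completes the proof. ∎

## 5. Proof of Corollary 2

Take $M=\lceil\log\Pi\rceil$. If $d\ge1/c_0$, then (b) holds. If $d<1/c_0$, then $\Pi/n^2\ge\Pi^{1/3}$, so (a) holds for large $\Pi$. Theorem 1 gives both limits in probability.

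Now fix $d$ and take $M=\lfloor n^{(d-2)/(d+149)}/64\rfloor$. Since $e^{-M}$ is superpolynomially small in $n$, Cauchy–Schwarz shows that it suffices to prove $\mathbb E(\log\kappa_G)^2\le n^{O(1)}$.

Let $D=\det\Gamma\in[0,1]$, where $\Gamma$ is the unweighted Gram matrix. Its trace is $N$, so the product of its largest $N-1$ eigenvalues is at most $e$. Hence
$$1\le\kappa_G^2\le e/D.$$
By (3), $\mathbb ED\ge\frac12(\gamma/2)^N$ for large $n$.

Write $u_i^k=g_i^k/\|g_i^k\|$ with independent standard Gaussian vectors $g_i^k$. Put $R=\prod_{i,k}\|g_i^k\|^{2N}$, which is independent of $D$. The number $D$ is the sum of the principal $N\times N$ minors of $\sum_iP_i$. By (14), $F=DR$ is therefore a nonnegative polynomial of degree at most $\ell=2Nrd$ in real Gaussian variables.

For such a polynomial, the Carbery–Wright inequality [CW, Theorem 8] states that $\mathbb P(F\le t\,\mathbb EF)\le C\ell t^{1/\ell}$, with $C$ absolute. Thus
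$$\mathbb P(D\le t^2\,\mathbb ED)\le\mathbb P(F\le t\,\mathbb EF)+\mathbb P(R>\mathbb ER/t)\le C\ell t^{1/\ell}+t.$$
Integrating this tail gives $\mathbb E(\log D)^2\le n^{O(1)}$, as required. ∎

## 6. Sharpness and scope

The rank range is asymptotically optimal, since both condition numbers are infinite for $\alpha>1$. By (4) and Proposition 7, the leading constant in (5) is also asymptotically optimal.

For fixed $d$, condition (a) only asks that $\Pi/n_1^2$ exceed a power of $\log\Pi$. Some such condition is necessary. For real tensors of order three, [BBV1, §3] gives
$$\kappa_G\ge\max_{i\ne j}\big(1-|\langle u_i^3,u_j^3\rangle|\big)^{-1/2}.$$
Consider the format $n\times n\times k$ with $k=\Pi/n_1^2=o(\log n)$ and $\alpha$ bounded away from zero. Then $r$ is at least of order $n$. The unit sphere in $\mathbb R^k$ is covered by $(3/\epsilon)^k$ balls of radius $\epsilon$, so the pigeonhole principle forces $\kappa_G\to\infty$. For $d=3$, condition (a) is thus optimal up to the power of the logarithm.

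Two questions are not settled here. Inequality (5) gives no quantitative control of decompositions far from $p$. Corollary 2 determines the mean of $\log\kappa_G$, but does not prove the finiteness of $\mathbb E\kappa_G$ conjectured in [BV2].
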